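\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\n}{n}
\DeclareMathOperator{\FlagArea}{FlagArea}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}

\title{Flag area measures via quadratic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abardia-Ev\'equoz, Bernig and Dann constructed a basis of the space of smooth
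$\mathrm{SO}(n)$-covariant flag area measures. On polytopes, its elements are
expressed through the principal angles between a face and a variable subspace.

We give a short proof of their four main theorems. Smooth flag area measures
correspond bijectively to weights on the faces of polytopes that are quadratic
in the Pl\"ucker coordinates. This reduces the classification to the fact that a
symmetric polynomial of degree at most one in each variable is a linear
combination of the elementary ones. The normalizing constants are found by
counting subsets. Symplectic algebra, representation theory and Selberg
integrals are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

Throughout, $V$ is an oriented euclidean vector space of dimension $n\geq 2$,
and $\K(V)$ is the set of its non-empty compact convex subsets, with the
Hausdorff metric. A map $\mu$ from $\K(V)$ to a vector space is a
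\emph{valuation} if
\[
 \mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)
\]
for all $K,L$ with convex union. By Hadwiger's theorem, every continuous
real-valued valuation that is invariant under proper motions is a linear
combination of the intrinsic volumes.

The \emph{area measures} $S_0,\dots,S_{n-1}$ localize the intrinsic volumes on
the unit sphere, and Schneider \cite{schneider75} characterized their linear
combinations in a similar way. They depend weakly continuously on the body, and
for a polytope $P$ they are given by
\begin{equation}\label{eq_area}
 S_k(P,\beta)=\binom{n-1}{k}^{-1}\sum_{F\in\F_k(P)}\vol_k(F)
 \int_{\n(P,F)}\mathbf 1_{v\in\beta}\,dv,
\end{equation}
see \cite[Section 4.2]{schneider_book}. Here $\F_k(P)$ is the set of $k$-faces,
$\n(P,F)$ is the set of outer unit normals at $F$, and $dv$ is the Hausdorff
measure of dimension $n-1-k$. We use the same letter for a face and for the
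linear subspace parallel to it.

Finer information is carried by measures on the flag manifold
\[
 F(n,p+1):=\{(v,E)\in S^{n-1}\times\Gr_{p+1}(V): v\in E\},
 \qquad 0\leq p\leq n-1.
\]
Its fiber over $v$ is denoted by $\Gr_{p+1}(v)$ and carries an invariant
probability measure $dE$. A local Steiner formula for affine $p$-planes leads to
Hinderer's measures $S_k^{(p)}$, see \cite{hinderer_hug_weil,hug_tuerk_weil}.
They live on pairs $(v,L)$ with $L\in\Gr_p(v^\perp)$, and we move them to
$F(n,p+1)$ by setting $E=\R v\oplus L$. They too are weakly continuous, so the
following formula determines them.

\begin{proposition}[{\cite[Theorem 3.8]{hinderer_hug_weil}}]\label{prop_hinderer}
For $0\leq k\leq n-p-1$ and every polytope $P$,
\begin{multline*}
 S_k^{(p)}(P,\beta)=\binom{n-p-1}{k}^{-1}\frac{\omega_{n-p}}{\omega_n}
 \sum_{F\in\F_k(P)}\vol_k(F)\\
 \times\int_{\n(P,F)}\int_{\Gr_{p+1}(v)}
 \mathbf 1_{(v,E)\in\beta}\cos^2(E^\perp,F)\,dE\,dv.
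\end{multline*}
Here $\omega_j$ is the volume of $S^{j-1}$, and $|\cos(E^\perp,F)|$ is the factor
by which the orthogonal projection $F\to E^\perp$ multiplies $k$-dimensional
volume.
\end{proposition}

\subsection{Results of the present paper}

Abardia-Ev\'equoz, Bernig and Dann \cite{abd} placed these examples in the
following framework.

\begin{definition}
A \emph{flag area measure} is a translation-invariant valuation $\Phi$ on $\K(V)$
whose values are signed Borel measures on $F(n,p+1)$. Continuity refers to the
weak topology. We call $\Phi$ \emph{$k$-homogeneous} if $\Phi(tK)=t^k\Phi(K)$ for
$t>0$, and \emph{$\SO(n)$-covariant} if $\Phi(gK,g\beta)=\Phi(K,\beta)$ for
$g\in\SO(n)$.
\end{definition}

A continuous flag area measure is \emph{smooth} if it comes from a differential
form by integration over the normal cycle (Definition \ref{def_smooth}). The
smooth $k$-homogeneous ones form a space $\FlagArea_k^{(p),sm}$, and the
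covariant ones among them form a subspace $\FlagArea_k^{(p),sm,\SO(n)}$.

Theorems \ref{thm_construction}--\ref{thm_basis} below are the main theorems of
\cite{abd}. Our contribution is a simpler proof. We fix $0\leq p,k\leq n-1$ and
put
\[
 N:=n-1,\qquad q:=N-p,\qquad m:=\min\{k,N-k,p,q\}.
\]
The case $2m=N$, in which $n$ is odd and $k=p=q=\frac{n-1}{2}$, is called
\emph{exceptional}. We orient $v^\perp$ so that $\R v\oplus v^\perp$ is
positively oriented.

For $(v,E)\in F(n,p+1)$ and $F\in\Gr_k(v^\perp)$, the subspaces $E^\perp$ and $F$
of $v^\perp$ have $m$ Jordan angles. The $i$-th elementary symmetric polynomial
in their squared cosines is denoted by $\sigma_i(E^\perp,F)$. In the exceptional
case there is a further invariant $\tilde\sigma(E^\perp,F)$, which depends on the
orientation. Both are defined in Section \ref{sec_jordan}.

\begin{maintheorem}[Construction]\label{thm_construction}
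Let $0\leq i\leq m$ and
\[
 c_{n,k,p,i}:=\binom Nk^{-1}\binom mi^{-1}\binom{m+|k-q|}{i}^{-1}\binom Ni.
\]
Exactly one continuous flag area measure $S_k^{(p),i}$ satisfies
\begin{multline*}
 S_k^{(p),i}(P,\beta)=c_{n,k,p,i}\sum_{F\in\F_k(P)}\vol_k(F)\\
 \times\int_{\n(P,F)}\int_{\Gr_{p+1}(v)}
 \mathbf 1_{(v,E)\in\beta}\,\sigma_i(E^\perp,F)\,dE\,dv
\end{multline*}
for all polytopes $P$ and Borel sets $\beta$. In the exceptional case, exactly one
continuous flag area measure $\tilde S$ satisfies the same formula with
$\tilde\sigma$ in place of $c_{n,k,p,i}\,\sigma_i$. All these flag area measures
are smooth.
\end{maintheorem}

Now let $K$ have smooth boundary, with outer unit normal $\nu(x)$ and shape
operator $S_x$. For $E\in\Gr_{p+1}(\nu(x))$, the tangent space
$T_x\partial K=\nu(x)^\perp$ is the orthogonal sum of $E\cap T_x\partial K$ and
$E^\perp$. Let $\Pi_E$ and $\Pi_{E^\perp}$ be the corresponding projections, and
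orient the two summands so that their sum, in this order, is positively
oriented. We write $D$ for the mixed discriminant, normalized by
$D(T,\dots,T)=\det T$, and $T[j]$ for $j$ copies of $T$.

\begin{maintheorem}[Values on smooth bodies]\label{thm_smooth}
If $K$ has smooth boundary, then
\[
 S_k^{(p),i}(K,\beta)=c_{n,k,p,i}\int_{\partial K}\int_{\Gr_{p+1}(\nu(x))}
 \mathbf 1_{(\nu(x),E)\in\beta}\,\Delta_i(x,E)\,dE\,d\Hd^{N}(x),
\]
where
\begin{multline*}
 \Delta_i(x,E)=\binom Nk\sum_{a=\min\{k,p\}-m}^{\min\{k,p\}-i}
 \binom{\min\{k,p\}-a}{i}\binom ka\\
 \times D(S_x[N-k],\Pi_E[a],\Pi_{E^\perp}[k-a]).
\end{multline*}
For $k\leq p$ one also has
\[
 \Delta_i(x,E)=\binom Nk\binom ki D(S_x[N-k],\Id[k-i],\Pi_{E^\perp}[i]).
\]
In the exceptional case, $\tilde S(K,\beta)$ is given by the same integral with
$c_{n,k,p,i}\,\Delta_i(x,E)$ replaced by
\[
 (-1)^k\det(\Pi_{E^\perp}\circ S_x:E\cap T_x\partial K\to E^\perp).
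\]
\end{maintheorem}

\begin{maintheorem}[Properties]\label{thm_properties}
The following statements hold, those on $\tilde S$ in the exceptional case.
\begin{enumerate}
\item[(i)] If $k\leq q$, then $m=\min\{k,p\}$ and
 $S_k^{(p),m}=\frac{\omega_n}{\omega_{n-p}}S_k^{(p)}$.
\item[(ii)] For each Borel set $\beta$, the maps $S_k^{(p),i}(\cdot,\beta)$ and
 $\tilde S(\cdot,\beta)$ are $k$-homogeneous translation-invariant valuations.
\item[(iii)] $S_k^{(p),i}(gK,g\beta)=S_k^{(p),i}(K,\beta)$ for $g\in\O(n)$.
\item[(iv)] $S_k^{(p),i}(K,\cdot)$ is a non-negative measure.
\item[(v)] $\tilde S(gK,g\beta)=\det g\cdot\tilde S(K,\beta)$ for $g\in\O(n)$.
\item[(vi)] The projection $(v,E)\mapsto v$ pushes $S_k^{(p),i}(K,\cdot)$ forward
 to $S_k(K,\cdot)$, and $\tilde S(K,\cdot)$ to zero.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Classification]\label{thm_basis}
The flag area measures $S_k^{(p),0},\dots,S_k^{(p),m}$, together with $\tilde S$
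in the exceptional case, form a basis of $\FlagArea_k^{(p),sm,\SO(n)}$.
\end{maintheorem}

The proof in \cite{abd} works with differential forms. The forms that induce the
zero measure are determined by an induction in symplectic linear algebra. The
invariant part of the quotient is then counted, using the invariant theory of
$\SO(p)\times\SO(q)$ and the injectivity of a Lefschetz map, with Schneider's
characterization covering $p=0$ and $p=n-1$. A basis is built from Maurer--Cartan
forms and evaluated on polytopes. Theorem \ref{thm_properties}(vi) rests on
James' distribution of the Jordan angles \cite{james} and on Aomoto's extension
of the Selberg integral \cite{aomoto}. Abardia-Ev\'equoz and Bernig \cite{ab}
later treated other homogeneous spaces, starting from the same description of the
kernel. For measures on the sphere, Knoerr \cite{knoerr} recently derived
smoothness from continuity, locality and covariance.

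We pass to polytopes at the outset. There a form assigns a weight to each face,
and the weights that occur are exactly those that are quadratic in the Pl\"ucker
coordinates of the face. Unlike the form, the weight is determined by the
measure, so no kernel has to be computed. An invariant weight can then be read
off from the normal form of a pair of subspaces. The only results we quote are
two standard facts on normal cycles and, where $S_k$ and $S_k^{(p)}$ appear in
Theorem \ref{thm_properties}, their descriptions given above.

Several ingredients have precedents. For curvature measures, Bernig, Fu and
Solanes \cite[Lemma 2.30]{bfs} observed that forms with constant coefficients
yield weighted sums over faces, and Wannerer \cite{wannerer} classified the
angular curvature measures in terms of quadratic polynomials in the Pl\"ucker
coordinates. Theorem \ref{thm_weights} is modelled on these results. It is much
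easier than Wannerer's theorem, because our weights may depend on the normal
vector. Hug and Schneider \cite{hug_schneider} used the normal cycle to extend
weighted sums over faces to all convex bodies. The quadratic functions that come
from the bigrading of the exterior algebra of a direct sum were applied to flag
measures by Hug, Rataj and Weil \cite{hug_rataj_weil}. The substitution of $1+t$
in the proof of Theorem \ref{thm_smooth} is taken from \cite{abd}, and averages of
principal minors like those in Proposition \ref{prop_mean} are computed by
Amelunxen and B\"urgisser \cite[Appendix A]{amelunxen_buergisser}.

\subsection*{Plan of the paper}

Section \ref{sec_smooth} identifies smooth flag area measures with quadratic
weights. Section \ref{sec_jordan} shows that $\sigma_i$ and $\tilde\sigma$ are
quadratic and computes their mean values. Section \ref{sec_invariant} determines
all invariant quadratic functions. The four theorems are deduced in Section
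\ref{sec_proofs}.

\section{Smooth flag area measures}\label{sec_smooth}

Let $W$ be an oriented euclidean space of dimension $N$, with Hodge star $*$. For
a subspace $F\subset W$, let $\xi_F$ be the wedge product of an orthonormal basis
of $F$; it is defined up to sign. Given an orthonormal basis $u_1,\dots,u_N$ of
$W$ and a set $I\subset\{1,\dots,N\}$, we write $u_I$ for the wedge product of the
$u_j$, $j\in I$, in increasing order, and $U_I$ for their span. For numbers
$\lambda_1,\dots,\lambda_N$ we put $\lambda_I:=\prod_{j\in I}\lambda_j$.

The \emph{normal cycle} $\nc(K)\subset SV:=V\times S^{n-1}$ consists of the pairs
$(x,v)$ such that $v$ is an outer unit normal of $K$ at $x$. The map
$(x,v)\mapsto x+v$ sends it onto the boundary of the parallel body of $K$ at
distance one, and is bi-Lipschitz with constants independent of $K$. This orients
$\nc(K)$, and it shows that $\Hd^N(\nc(K))$ is bounded as $K$ ranges over a
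bounded set. We use the following facts; see \cite[Corollary 5.1.6]{alesker} for
the first, \cite{zaehle} for the second, and also
\cite[Section 4]{hug_schneider}.

\begin{enumerate}
\item[(N1)] For every smooth $N$-form $\omega$ on $SV$, the map
$K\mapsto\int_{\nc(K)}\omega$ is a continuous valuation.
\item[(N2)] At $\Hd^N$-almost every $(x,v)\in\nc(K)$, the tangent space of
$\nc(K)$ has a positive orthonormal basis $(\lambda_ju_j,\mu_ju_j)$,
$1\leq j\leq N$, where $u_1,\dots,u_N$ is a positive orthonormal basis of
$v^\perp$ and $\lambda_j,\mu_j\geq0$.
\end{enumerate}

In two cases (N2) is elementary. The normal cycle of a polytope $P$ is the union
of the pieces $F\times\n(P,F)$. On such a piece, $\dim F$ of the $u_j$ span $F$
and have $(\lambda_j,\mu_j)=(1,0)$, while the others have
$(\lambda_j,\mu_j)=(0,1)$. If $K$ has smooth boundary, then $\nc(K)$ is the graph
of $\nu$, the $u_j$ are principal directions with principal curvatures
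$\kappa_j$, and $(\lambda_j,\mu_j)=(1,\kappa_j)/\sqrt{1+\kappa_j^2}$.

Let $\Pi:V\times F(n,p+1)\to SV$ be the projection $(x,v,E)\mapsto(x,v)$. Its
fibers are Grassmannians of dimension $r:=pq$. They are not orientable when $n$
is even and $0<p<n-1$. In order that the fiber integration $\Pi_*$ be defined in
all cases, the forms to be integrated have coefficients in the orientation bundle
of the fibers, which is trivial in the remaining cases.

\begin{definition}[\cite{abd}]\label{def_smooth}
A continuous flag area measure $\Phi$ is \emph{smooth} if, for some
translation-invariant smooth $(N+r)$-form $\tau$ on $V\times F(n,p+1)$,
\[
 \int f\,d\Phi(K,\cdot)=\int_{\nc(K)}\Pi_*(f\tau),
 \qquad K\in\K(V),\ f\in C^\infty(F(n,p+1)).
\]
\end{definition}

\begin{definition}
A function on $\Gr_k(W)$ is \emph{quadratic} if it equals
$F\mapsto b(\xi_F,\xi_F)$ for some bilinear form $b$ on $\Lambda^kW$. A
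\emph{quadratic weight} of degree $k$ is a function
\[
 Q(v,E,F)=b_{v,E}(\xi_F,\xi_F),\qquad (v,E)\in F(n,p+1),\ F\in\Gr_k(v^\perp),
\]
where $b_{v,E}$ is a bilinear form on $\Lambda^kv^\perp$ that depends smoothly on
$(v,E)$. For $g\in\O(n)$ we set $(Q\circ g)(v,E,F):=Q(gv,gE,gF)$.
\end{definition}

\begin{theorem}\label{thm_weights}
For each quadratic weight $Q$ of degree $k$, exactly one continuous flag area
measure $\Phi_Q$ satisfies
\begin{equation}\label{eq_polytope}
 \Phi_Q(P,\beta)=\sum_{F\in\F_k(P)}\vol_k(F)\int_{\n(P,F)}\int_{\Gr_{p+1}(v)}
 \mathbf 1_{(v,E)\in\beta}\,Q(v,E,F)\,dE\,dv
\end{equation}
for all polytopes $P$. The map $Q\mapsto\Phi_Q$ is a linear isomorphism from the
space of these weights onto $\FlagArea_k^{(p),sm}$. For all $K\in\K(V)$ and
$g\in\O(n)$ we have, in the notation of {\rm(N2)},
\begin{gather}
 \Phi_Q(K,\beta)=\int_{\nc(K)}\int_{\Gr_{p+1}(v)}\mathbf 1_{(v,E)\in\beta}
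 \sum_{|I|=k}\lambda_I\mu_{I^c}\,Q(v,E,U_I)\,dE\,d\Hd^N,\label{eq_general}\\
 \Phi_Q(gK,g\beta)=\Phi_{Q\circ g}(K,\beta).\label{eq_covariance}
\end{gather}
\end{theorem}

\begin{proof}
We first attach weights to a form $\tau$ as in Definition \ref{def_smooth}. Insert
lifts of vectors $w_1,\dots,w_N\in T_{(x,v)}SV=V\oplus v^\perp$ into the first $N$
arguments of $\tau$, and restrict to the fiber. The result is a density on
$\Gr_{p+1}(v)$ that depends neither on the lifts nor on $x$. Write it as
$\psi_{v,E}(w_1\wedge\dots\wedge w_N)\,dE$. Then $\psi$ is a smooth family of
linear functionals on $\Lambda^N(V\oplus v^\perp)$, and by the definition of fiber
integration,
\[
 \Pi_*(f\tau)|_{(x,v)}=\int_{\Gr_{p+1}(v)}f(v,E)\,\psi_{v,E}\,dE.
\]
Every smooth family $\psi$ occurs. Indeed, we may take
$\tau=(d\Pi)^*\psi\wedge\rho$, where $\rho$ is any smooth $r$-form on $F(n,p+1)$
that restricts to $dE$ on each fiber.

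For $\xi\in\Lambda^lv^\perp$, let $\xi'$ and $\xi''$ be its images under the maps
induced by $u\mapsto(u,0)$ and $u\mapsto(0,u)$. Define
\[
 b^l_{v,E}(\xi,\eta):=\psi_{v,E}\bigl(\xi'\wedge(*\eta)''\bigr),
 \qquad \xi,\eta\in\Lambda^lv^\perp,\quad 0\leq l\leq N,
\]
and let $Q_l$ be the corresponding weight of degree $l$. The space
$\Lambda^N(V\oplus v^\perp)$ contains
$\bigoplus_l\Lambda^lv^\perp\otimes\Lambda^{N-l}v^\perp$ as an orthogonal summand.
Hence the smooth families $b^0,\dots,b^N$ can be prescribed arbitrarily.

Next we integrate. Expanding the wedge product of the basis in (N2) gives
\[
 \bigwedge_{j=1}^N(\lambda_ju_j,\mu_ju_j)
 =\sum_I\lambda_I\mu_{I^c}\,u_I'\wedge(*u_I)'',
\]
and therefore
\begin{equation}\label{eq_tau}
 \int_{\nc(K)}\Pi_*(f\tau)=\int_{\nc(K)}\int_{\Gr_{p+1}(v)}f(v,E)
 \sum_I\lambda_I\mu_{I^c}\,Q_{|I|}(v,E,U_I)\,dE\,d\Hd^N.
\end{equation}
The sum is bounded by a constant that depends only on $\tau$. So \eqref{eq_tau} is
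the integral of $f$ against a signed measure $\Phi_\tau(K,\cdot)$ whose total
variation is locally bounded in $K$. This measure does not change when $K$ is
translated. By (N1) and uniform approximation of continuous functions by smooth
ones, $\Phi_\tau$ is a continuous flag area measure.

On a piece $F\times\n(P,F)$ of the normal cycle of a polytope, the sum in
\eqref{eq_tau} reduces to the single term $Q_{\dim F}(v,E,F)$. Thus
\begin{equation}\label{eq_dilation}
 \Phi_\tau(tP,\beta)=\sum_{l=0}^Nt^l\,\Psi_l(P,\beta),\qquad t>0,
\end{equation}
where $\Psi_l$ is the right-hand side of \eqref{eq_polytope} for the weight $Q_l$.

The assertions now follow from the density of polytopes in $\K(V)$, which in
particular gives uniqueness. Given $Q$, choose $\tau$ with $Q_k=Q$ and $Q_l=0$ for
$l\neq k$. Then $\Phi_Q:=\Phi_\tau$ is smooth and $k$-homogeneous, and it
satisfies \eqref{eq_polytope} and \eqref{eq_general}. Conversely, if some
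$\Phi_\tau$ is $k$-homogeneous, then by \eqref{eq_dilation} it agrees with
$\Phi_{Q_k}$ on polytopes, and hence everywhere. Equation \eqref{eq_covariance} is
a change of variables for polytopes and extends by continuity.

Finally, suppose that $\Phi_Q=0$. Given $F\in\Gr_k(V)$, apply \eqref{eq_polytope}
to a $k$-dimensional polytope $P\subset F$. Its only $k$-face is $P$ itself, and
$\n(P,P)=S^{n-1}\cap F^\perp$. Hence $Q(v,E,F)=0$ for almost all flags with
$v\perp F$, and by continuity for all of them. So $Q=0$.
\end{proof}

\section{Jordan angles}\label{sec_jordan}

Let $W=A\oplus B$ be an orthogonal decomposition with $\dim A=p$ and $\dim B=q$.
Later we will take $W=v^\perp$, $A=E\cap v^\perp$ and $B=E^\perp$. We write $\Pi_L$
for the orthogonal projection onto a subspace $L$ and put $G:=\O(A)\times\O(B)$.
The numbers
\[
 k_A:=\max\{0,k-q\},\qquad k_B:=\max\{0,k-p\}
\]
satisfy
\[
 m+k_A=\min\{k,p\},\qquad m+k_B=\min\{k,q\},\qquad m+k_A+k_B=k.
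\]
Fix orthonormal bases $e_1,\dots,e_p$ of $A$ and $f_1,\dots,f_q$ of $B$. For
$\theta\in\R^m$, let $F_\theta\in\Gr_k(W)$ be spanned by the orthonormal vectors
\begin{equation}\label{eq_normal_form}
 \sin\theta_j\,e_j+\cos\theta_j\,f_j\ \ (1\leq j\leq m),\quad
 e_{m+1},\dots,e_{m+k_A},\quad f_{m+1},\dots,f_{m+k_B}.
\end{equation}
The following normal form goes back to Jordan \cite{jordan}.

\begin{lemma}\label{lem_jordan}
Every $F\in\Gr_k(W)$ equals $gF_\theta$ for some $g\in G$ and
$\theta\in[0,\frac\pi2]^m$.
\end{lemma}

\begin{proof}
The self-adjoint operator $\Pi_F\Pi_B|_F$ is zero on $F\cap A$ and the identity on
$F\cap B$. These spaces have dimension at least $k_A$ and $k_B$. So $F$ has an
orthonormal eigenbasis consisting of vectors $x_1,\dots,x_m$, followed by $k_A$
vectors in $A$ and $k_B$ vectors in $B$. The projections of these vectors to $B$
are pairwise orthogonal, and hence so are their projections to $A$. Normalize the
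non-zero projections and complete them to orthonormal bases of $A$ and of $B$.
Since $m+k_A\leq p$ and $m+k_B\leq q$, these bases can be numbered so that the
eigenbasis takes the form \eqref{eq_normal_form}, with $\cos\theta_j=|\Pi_Bx_j|$.
The change of bases is an element of $G$.
\end{proof}

The $\theta_j$ are the \emph{Jordan angles} between $B$ and $F$. The eigenvalues of
$\Pi_F\Pi_B|_F$ are the numbers $\cos^2\theta_j$, together with $k_A$ zeros and
$k_B$ ones. Therefore the $i$-th elementary symmetric polynomial $\sigma_i(B,F)$ in
$\cos^2\theta_1,\dots,\cos^2\theta_m$ is well defined, non-negative and invariant
under isometries. Moreover,
\begin{equation}\label{eq_generating}
\begin{split}
 (1+t)^{k_B}\sum_{i=0}^m\sigma_i(B,F)\,t^i
 &=\det\bigl(\Pi_F(\Id+t\Pi_B)|_F\bigr)\\
 &=\bigl\langle\Lambda^k(\Id+t\Pi_B)\,\xi_F,\xi_F\bigr\rangle.
\end{split}
\end{equation}
Hence $\sigma_i(B,\cdot)$ is quadratic. A bilinear form representing it is the
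coefficient of $t^i$ in the power series
$(1+t)^{-k_B}\langle\Lambda^k(\Id+t\Pi_B)\,\xi,\eta\rangle$, and this coefficient
depends smoothly on $B$.

In the exceptional case we define
\begin{equation}\label{eq_tilde}
 \tilde\sigma(B,F):=\langle\xi_B,\xi_F\rangle\,\langle\xi_B,*\xi_F\rangle.
\end{equation}
This does not depend on the signs of $\xi_B$ and $\xi_F$. It is quadratic in $F$,
with a bilinear form that depends smoothly on $B$. It is unchanged by isometries
that preserve orientation and changes sign under those that reverse it. Since
$*\xi_A=\pm\xi_B$, we have
\begin{equation}\label{eq_tilde_angles}
 \tilde\sigma(B,F_\theta)=\pm\prod_{j=1}^m\sin\theta_j\cos\theta_j,
\end{equation}
with a sign independent of $\theta$.

\begin{remark}
The two factors in \eqref{eq_tilde} are the determinants of the projections of $B$
to $F$ and to $F^\perp$, where $F\oplus F^\perp$ is positively oriented. In
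\cite{abd} the order is $F^\perp\oplus F$. With our orientation of $v^\perp$, that
order multiplies $\tilde\sigma$ and $\tilde S$ by $(-1)^k$. It removes the factor
$(-1)^k$ from Theorem \ref{thm_smooth} and affects no other statement.
\end{remark}

\begin{proposition}\label{prop_mean}
For fixed $F\in\Gr_k(W)$, the mean of $\sigma_i(B,F)$ over $B\in\Gr_q(W)$ is
\[
 \binom mi\binom{m+|k-q|}{i}\binom Ni^{-1}.
\]
In the exceptional case, the mean of $\tilde\sigma(B,F)$ is zero.
\end{proposition}

\begin{proof}
By $\SO(W)$-invariance we may fix $B$ and average over $F$ instead. If $Q$ is a
quadratic function with bilinear form $b$, then $\sum_{|I|=k}Q(gU_I)$ is the trace
of $b$, for every orthonormal basis and every $g\in\SO(W)$. Integrating over $g$
shows that the mean of $Q$ over $\Gr_k(W)$ equals its mean over the $\binom Nk$
coordinate subspaces $U_I$.

Use the basis $e_1,\dots,e_p,f_1,\dots,f_q$, and let $J$ be the set of its last $q$
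indices. For $F=U_I$, each $\cos^2\theta_j$ is $0$ or $1$, and the number of ones
is $l:=|I\cap J|-k_B$. Thus $\tilde\sigma(B,U_I)=0$ and
$\sigma_i(B,U_I)=\binom li$.

If $k\leq p$, then $\binom li$ counts the $i$-element subsets of $J$ contained in
$I$. Each of these $\binom qi$ subsets lies in a random $I$ with probability
$\binom ki/\binom Ni$, so the mean is $\binom ki\binom qi/\binom Ni$. If $k>p$,
then $l=|I^c\cap J^c|$, and the same count gives
$\binom{N-k}{i}\binom pi/\binom Ni$. In both cases the two upper entries in the
numerator are $m$ and $m+|k-q|$, in some order.
\end{proof}

\section{Invariant quadratic functions}\label{sec_invariant}

We keep the notation of Section \ref{sec_jordan} and put $H:=G\cap\SO(W)$.

\begin{proposition}\label{prop_invariant}
The functions $\sigma_0(B,\cdot),\dots,\sigma_m(B,\cdot)$, together with
$\tilde\sigma(B,\cdot)$ in the exceptional case, form a basis of the space of
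$H$-invariant quadratic functions on $\Gr_k(W)$.
\end{proposition}

\begin{proof}
We have seen that these functions lie in the space. They are linearly independent,
because the elementary symmetric polynomials are linearly independent on
$[0,1]^m$, and because $\tilde\sigma(B,\cdot)$ is non-zero and changes sign under
$G\setminus H$.

Let $Q$ be quadratic and $H$-invariant. The subgroup $H$ has index two in $G$.
Choose $g_0\in G\setminus H$ and put $Q_\pm:=\frac12(Q\pm Q\circ g_0)$. These
functions are quadratic, their sum is $Q$, and
\[
 Q_+\circ g=Q_+,\qquad Q_-\circ g=\det g\cdot Q_-,\qquad g\in G.
\]
By Lemma \ref{lem_jordan}, they are determined by $h_\pm(\theta):=Q_\pm(F_\theta)$.

The wedge product of the vectors \eqref{eq_normal_form} is linear in each pair
$(\sin\theta_j,\cos\theta_j)$. Hence $h_\pm$ is a linear combination of the
products
\[
 \phi_1(\theta_1)\cdots\phi_m(\theta_m),\qquad
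 \phi_j\in\{1,\ \cos^2,\ \sin\cdot\cos\}.
\]
For $j\leq m$, the reflection $e_j\mapsto-e_j$ lies in $G\setminus H$ and replaces
$\theta_j$ by $-\theta_j$. So $h_+$ is even in each variable and $h_-$ is odd in
each variable.

It follows that $h_+$ is a polynomial in $\cos^2\theta_1,\dots,\cos^2\theta_m$ of
degree at most one in each of them. Permuting the pairs $(e_j,f_j)$, $j\leq m$,
shows that this polynomial is symmetric. It is therefore a linear combination of
the elementary symmetric polynomials, and $Q_+$ is the same combination of the
$\sigma_i(B,\cdot)$.

Likewise, $h_-$ is a multiple of $\prod_j\sin\theta_j\cos\theta_j$. If $2m=N$, then
$Q_-$ is a multiple of $\tilde\sigma(B,\cdot)$ by \eqref{eq_tilde_angles}. If
$2m<N$, then at least one of the basis vectors $e_{m+1}$, $f_{m+1}$ exists. The
reflection that reverses it lies in $G\setminus H$ and maps every $F_\theta$ to
itself. Hence $h_-=0$ and $Q_-=0$.
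\end{proof}

\section{Construction and classification of invariant flag area measures}
\label{sec_proofs}

\subsection{Proof of Theorems \ref{thm_construction} and \ref{thm_smooth}}

\begin{proof}[Proof of Theorem \ref{thm_construction}]
By \eqref{eq_generating} and \eqref{eq_tilde}, applied in $W=v^\perp$, the
functions $c_{n,k,p,i}\,\sigma_i(E^\perp,F)$ and $\tilde\sigma(E^\perp,F)$ are
quadratic weights of degree $k$. Now apply Theorem \ref{thm_weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
The map $x\mapsto(x,\nu(x))$ has Jacobian $\prod_j\sqrt{1+\kappa_j^2}$. So
\eqref{eq_general} becomes
\[
 \Phi_Q(K,\beta)=\int_{\partial K}\int_{\Gr_{p+1}(\nu(x))}
 \mathbf 1_{(\nu(x),E)\in\beta}\sum_{|I|=k}\kappa_{I^c}\,Q(\nu(x),E,U_I)
 \,dE\,d\Hd^N(x).
\]
It remains to evaluate the sum. Fix $x$ and $E$, and put $A=E\cap T_x\partial K$
and $B=E^\perp$. Let $T$ be an endomorphism of $T_x\partial K$. Since $S_x$ is
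diagonal in the basis $u_1,\dots,u_N$, the coefficient of $s^k$ in $\det(S_x+sT)$
is
\begin{equation}\label{eq_discriminant}
 \sum_{|I|=k}\kappa_{I^c}\langle\Lambda^kT\,u_I,u_I\rangle
 =\binom Nk D(S_x[N-k],T[k]).
\end{equation}
Take $T=\Id+t\Pi_B=\Pi_A+(1+t)\Pi_B$. With \eqref{eq_generating} we obtain
\begin{multline*}
 (1+t)^{k_B}\sum_{i=0}^mt^i\sum_{|I|=k}\kappa_{I^c}\,\sigma_i(B,U_I)\\
 =\binom Nk\sum_{a=0}^k\binom ka(1+t)^{k-a}D(S_x[N-k],\Pi_A[a],\Pi_B[k-a]).
\end{multline*}
A mixed discriminant vanishes if an argument is repeated more often than its rank.
So only the terms with $k_A\leq a\leq k-k_B$ contribute, that is, those with
$\min\{k,p\}-m\leq a\leq\min\{k,p\}$. Dividing by $(1+t)^{k_B}$ and comparing the
coefficients of $t^i$ gives the first formula for $\Delta_i$. If $k\leq p$, then
$k_B=0$, and expanding \eqref{eq_discriminant} for $T=\Id+t\Pi_B$ directly in
powers of $t$ gives the second.

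In the exceptional case, our orientations give $*\xi_A=\xi_B$ and
$*\xi_B=(-1)^k\xi_A$. Since $*$ is an isometry,
\[
 \tilde\sigma(B,U_I)=(-1)^k\langle\xi_A,*u_I\rangle\langle\xi_B,*u_I\rangle.
\]
The $k$-vectors $*u_I$ form an orthonormal eigenbasis of $\Lambda^kS_x$, with
eigenvalues $\kappa_{I^c}$. Hence
\begin{align*}
 \sum_{|I|=k}\kappa_{I^c}\,\tilde\sigma(B,U_I)
 &=(-1)^k\langle\Lambda^kS_x\,\xi_A,\xi_B\rangle\\
 &=(-1)^k\det(\Pi_B\circ S_x:A\to B).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm_properties}}

\begin{enumerate}
\item[(i)] If $k\leq q$, then $k_A=0$, so $m=\min\{k,p\}$ and
\[
 \cos^2(B,F)=\det(\Pi_F\Pi_B|_F)=\sigma_m(B,F).
\]
Both for $m=k$ and for $m=p$,
\[
 c_{n,k,p,m}=\binom Nk^{-1}\binom{m+q-k}{m}^{-1}\binom Nm=\binom qk^{-1}.
\]
Proposition \ref{prop_hinderer} now gives the identity on polytopes, and it extends
by continuity.

\item[(ii)] This is contained in Theorem \ref{thm_weights}.

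\item[(iii)] Apply \eqref{eq_covariance} to the $\O(n)$-invariant weight
$\sigma_i(E^\perp,F)$.

\item[(iv)] The integrand in \eqref{eq_general} is non-negative.

\item[(v)] The isometry $g:v^\perp\to(gv)^\perp$ preserves orientation exactly when
$\det g=1$. So the weight $\tilde\sigma(E^\perp,F)$ is multiplied by $\det g$, and
\eqref{eq_covariance} applies.

\item[(vi)] As $E$ runs through $\Gr_{p+1}(v)$, its complement $E^\perp$ is
uniformly distributed in $\Gr_q(v^\perp)$. Proposition \ref{prop_mean} gives
\[
 c_{n,k,p,i}\int_{\Gr_{p+1}(v)}\sigma_i(E^\perp,F)\,dE=\binom Nk^{-1},
 \qquad \int_{\Gr_{p+1}(v)}\tilde\sigma(E^\perp,F)\,dE=0.
\]
In view of \eqref{eq_area}, both claims hold for polytopes, and hence for all $K$
by continuity.\hfill$\square$
\end{enumerate}

\subsection{Proof of Theorem \ref{thm_basis}}

By Theorem \ref{thm_weights}, the map $Q\mapsto\Phi_Q$ identifies the
$\SO(n)$-invariant quadratic weights of degree $k$ with
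$\FlagArea_k^{(p),sm,\SO(n)}$. Fix a flag $(v,E)$, and put $W=v^\perp$ and
$B=E^\perp$. The group $\SO(n)$ acts transitively on $F(n,p+1)$, and the stabilizer
of $(v,E)$ is $H$. So $Q\mapsto Q(v,E,\cdot)$ is an injective linear map from the
invariant weights to the $H$-invariant quadratic functions on $\Gr_k(W)$. By
Proposition \ref{prop_invariant}, it sends the weights of
$S_k^{(p),0},\dots,S_k^{(p),m}$, and of $\tilde S$ in the exceptional case, to a
basis of the latter space. These weights therefore form a basis of the
former.\hfill$\square$

\end{document}
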